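\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{notations}[lemma]{Notations}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TLJ}{\mathcal{TLJ}}

\title[A sharp quantitative Ore theorem]{A sharp quantitative Ore theorem on subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Palcoux, if the biprojections of an irreducible subfactor planar algebra form a distributive lattice, then some minimal $2$-box projection generates the identity. We determine how few generators there can be. At index $\delta^2$ and with $n$ coatoms, there is a $2$-box projection of dimension at least $\delta/\sqrt2 \ge \gamma^{n-1}$, with $\gamma$ the golden ratio, all of whose nonzero subprojections generate the identity. For each $n$, exactly one planar algebra is extremal. We also show that the Euler totient, for which the golden ratio bound had been proposed, can be negative, and that the subfactor extension of K.S. Brown's conjecture is false.
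\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The intermediate subfactors of a finite index irreducible subfactor $(N\subseteq M)$ behave in many ways like the subgroups of a finite group. They form a finite lattice \cite{wa}, which is the subgroup lattice of $G$ in the case of an outer crossed product $(R\subseteq R\rtimes G)$. They can be read off the planar algebra \cite{jo4} of the subfactor, where they appear as the biprojections of the $2$-box space \cite{bi}. One may therefore ask which theorems on subgroup lattices survive in this setting.

Ore \cite[Theorem 7]{or} showed that if an interval $[H,G]$ of finite groups is distributive, then a single coset $Hg$ generates $G$. Palcoux carried this over to subfactors:

\begin{theorem}[\cite{p2}] \label{palcoux}
If the biprojection lattice of an irreducible subfactor planar algebra is distributive, then the identity is generated by one minimal $2$-box projection.
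\end{theorem}

This does not say how many generators there are. For a cyclic group of order $m$, their number satisfies the classical inequality $\varphi(m)\ge\sqrt{m/2}$. To count generators in a planar algebra $\cP$ of index $\delta^2$, we measure a $2$-box projection $q$ by its \emph{dimension} $|q|:=\delta^2\tr(q)$. We call $q$ \emph{fully generating} if each of its nonzero subprojections generates the identity, and we put
$$\psi(\cP):=\max\{\,|q| \ : \ q \text{ fully generating}\,\}.$$
For $(R\rtimes H\subseteq R\rtimes G)$ this is the number of cosets $Hg$ generating $G$. Theorem \ref{palcoux} says that $\psi(\cP)>0$. Our main result is the optimal bound. We write $\gamma=(1+\sqrt5)/2$, and $\TLJ(\delta)$ for the Temperley--Lieb--Jones planar algebra of index $\delta^2$.

\begin{theorem} \label{mainintro}
Let $\cP$ be an irreducible subfactor planar algebra of index $\delta^2>1$, whose biprojection lattice is distributive and has $n$ coatoms. Then
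$$\psi(\cP)\ \ge\ \frac{\delta}{\sqrt2}\ \ge\ \gamma^{n-1} \qquad\text{and}\qquad \psi(\cP)\ \ge\ \frac{\delta^2}{2^n}.$$
Moreover, $\psi(\cP)=\delta/\sqrt2$ if and only if $\cP\simeq\TLJ(\sqrt2)\otimes\TLJ(\gamma)^{\otimes(n-1)}$.
\end{theorem}

\noindent The proof only needs that no coatom lies above the meet of the others, which is weaker than the top Boolean assumption of \cite{p2}. Like the induction in \cite{p2}, it restricts bimodules to smaller and smaller intermediate subfactors. The new point is to control the loss of dimension at each step, without assuming that the biprojections commute. For this we combine a formula of Landau (see \cite{gj}) with Popa's work on relative dimensions of projections \cite{po1}. As an application, the dual Ore theorem of \cite{p2} is refined into an Euler product inequality (the notation is recalled in Section \ref{appli}):

\begin{theorem} \label{dualintro}
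Let $[H,G]$ be a distributive interval of finite groups, with $H\neq G$ and with atoms $K_1,\dots,K_n$. Then
$$\sum_V \dim V\cdot\dim V^H\ \ge\ |G:H|\prod_{i=1}^n\Bigl(1-\frac1{|K_i:H|}\Bigr)\ \ge\ 2^{n-1},$$
where $V$ runs over the irreducible complex representations of $G$ with $G_{(V^H)}=H$.
\end{theorem}

The closest earlier work is \cite{p3}, which approaches the count through the M\"obius function $\mu$ of the biprojection lattice. It defines the \emph{Euler totient} and the \emph{Euler characteristic}
$$\varphi(\cP):=\sum_b\mu(b,\id)\,|b|,\qquad \chi(\cP):=-\sum_b\mu(b,\id)\,|\id:b|,$$
and proves that $\varphi(\cP)\ne0$ implies the conclusion of Theorem \ref{palcoux}. Two strengthenings of that theorem are then proposed in \cite[Section 6]{p3}, among others. One is the question whether $\varphi(\cP)\ge\gamma^{n-1}$ for a Boolean lattice of rank $n$. Its analogue for $(R^G\subseteq R^H)$, with the bound $2^{n-1}$, was raised in \cite{bp} and confirmed for several classes of groups in \cite{lmps}. The other is the conjecture that $\chi(\cP)$ never vanishes, which extends a problem of Brown \cite{br} on finite groups.

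Theorem \ref{mainintro} shows that the golden ratio bound is correct for the actual count $\psi$. We obtain it for $\varphi$ as well when the coatoms commute (Corollary \ref{commuting}). In general, however, both proposals fail:

\begin{theorem} \label{counterintro}
\leavevmode
\begin{itemize}
\item[(1)] There is an irreducible subfactor planar algebra $\cP=\cP(R^G\subseteq R^H)$ with a Boolean biprojection lattice and $\varphi(\cP)<0$.
\item[(2)] There is an irreducible subfactor planar algebra $\cP$ with $\chi(\cP)=0$.
\end{itemize}
\end{theorem}

\noindent The example in (2) is not Boolean and does not come from a finite group. So we do not decide Brown's original problem, nor the conjecture of \cite{p3} that $\varphi(\cP)\neq0$ in the Boolean case.

\section{Basics on lattice theory}

Our lattices are finite, with least element $\hat0$ and greatest element $\hat1\ne\hat0$; see \cite{sta} for background. An \emph{atom} is an element covering $\hat0$, and a \emph{coatom} is an element covered by $\hat1$. Following \cite{p2}, a lattice is \emph{top Boolean} if the interval $[t,\hat1]$ is Boolean, where $t$ is the meet of the coatoms.

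\begin{definition}
The coatoms of a lattice are \emph{independent} if none of them lies above the meet of the others. Independence of the atoms is defined dually.
\end{definition}

\noindent If the coatoms $b_1,\dots,b_n$ are independent, then the coatoms above $\bigwedge_{j\in J}b_j$ are exactly the $b_j$ with $j\in J$.

\begin{lemma} \label{indep}
A distributive or top Boolean lattice has independent coatoms.
\end{lemma}
\begin{proof}
In both cases $[t,\hat1]$ is distributive. If $b_i\ge\bigwedge_{j\ne i}b_j$, then $b_i=\bigwedge_{j\neq i}(b_i\vee b_j)=\hat1$, which is absurd.
\end{proof}

\noindent The pentagon shows that the converse fails. We will also use the crosscut theorem \cite[Corollary 3.9.4]{sta} and its dual. For any complex function $f$ on a lattice,
\begin{equation} \label{crosscut}
\sum_a\mu(\hat0,a)f(a)=\sum_{S}(-1)^{|S|}f\Bigl(\bigvee S\Bigr),
\end{equation}
where $S$ runs over the sets of atoms.

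\section{Counting generators in intervals of finite groups}

We begin with the elementary group case, as a guide to the general argument.

\begin{proposition} \label{groups}
Let $M_1,\dots,M_n$ be the coatoms of an interval of finite groups $[H,G]$. Put $G_0=G$ and $G_k=G_{k-1}\cap M_k$. The number of cosets $Hg$ generating $G$ is at least
$$|G:H|\prod_{k=1}^n\Bigl(1-\frac1{|G_{k-1}:G_k|}\Bigr).$$
\end{proposition}
\begin{proof}
The set $S_k=G\setminus(M_1\cup\dots\cup M_k)$ is a union of cosets $G_kg$. A coset $G_{k-1}g$ either misses $M_k$ or meets it in a single coset of $G_k$. Hence
$$|S_k|\ge(1-|G_{k-1}:G_k|^{-1})\,|S_{k-1}|.$$
Finally, $S_n$ is the union of the generating cosets.
\end{proof}

\noindent If the coatoms are independent, every factor is at least $1/2$. For subfactors, the index $|G_{k-1}:G_k|$ has to be replaced by a number $\kappa$ which may be smaller and need not be an index. The next section studies this number.

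\section{Biprojections and basic results}

Let $\cP$ be an irreducible subfactor planar algebra of index $\delta^2>1$. It comes from a ${\rm II}_1$ subfactor $(N\subseteq M)$ with $N'\cap M=\mathbb C$ \cite{po3,jo4}. The $2$-box space $\cP_{2,+}=N'\cap M_1$ is the algebra of $N$-$N$-bimodule endomorphisms of $L^2(M)$. Let $\tr$ be its normalized trace. For a projection $q\in\cP_{2,+}$, the number $|q|=\delta^2\tr(q)$ is the dimension of its range as a right $N$-module.

For an intermediate subfactor $P$, we write $P'$ for the commutant of its left action on $L^2(M)$. An irreducible subfactor is extremal, so the normalized trace of the ${\rm II}_1$ factor $N'$ extends $\tr$, and we give it the same name. Conditional expectations $E$ are always the trace-preserving ones.

The \emph{biprojections} are the projections $e_P:L^2(M)\to L^2(P)$ with $N\subseteq P\subseteq M$ \cite{bi}. They form a finite lattice $[e_1,\id]$, whose meet $e_P\wedge e_Q=e_{P\cap Q}$ is the usual meet of projections. For $L\subseteq P$ we put $|e_P:e_L|:=|P:L|$. The biprojection $\langle u\rangle$ \emph{generated} by a projection $u$ is the smallest one above $u$. Thus \emph{$q$ is fully generating if and only if $q\wedge b=0$ for every coatom $b$.}

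\begin{definition}
For two biprojections $c$ and $b$, let $\kappa(c,b):=\tr(c)/\tr(cb)$.
\end{definition}

\noindent Since $cbc\ge c\wedge b$, we have
\begin{equation} \label{upper}
\kappa(c,b)\le|c:c\wedge b|, \quad\text{with equality if and only if } cb=bc.
\end{equation}

The next lemma is a form of Landau's formula, see \cite[Section 3]{gj}. That formula was used in \cite{bdlr} to bound the angle between minimal intermediate subfactors.

\begin{lemma} \label{landau}
Let $c=e_P$ and $b=e_Q$. Let $Z$ be the closed span of $PQ$ in $L^2(M)$, and $z$ the projection onto $Z$. Then
$$E_{P'}(b)=\kappa(c,b)^{-1}z\qquad\text{and}\qquad\kappa(c,b)=\dim(Z_Q).$$
\end{lemma}
\begin{proof}
Put $T=E_{P'}(b)$. The right action of $Q$ lies in $P'$ and commutes with $b$, so $T$ is a $P$-$Q$-bimodule map. Since $b\le z\in P'$, we have $T=zTz$. The image under $T$ of the vector $1\in L^2(M)$ is $N$-central, hence is a scalar $\alpha$ by irreducibility. This vector generates $Z$ as a $P$-$Q$-bimodule, so $T=\alpha z$. Now $c\in P'$ and $c\le z$, so $\tr(cb)=\tr(cT)=\alpha\tr(c)$, that is, $\alpha=\kappa(c,b)^{-1}$. Finally $\tr(b)=\tr(T)=\alpha\tr(z)$, and $\dim(Z_Q)=\tr(z)/\tr(b)$.
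\end{proof}

For $Q=N$, the following argument goes back to Pimsner and Popa \cite{pp}.

\begin{lemma} \label{dimone}
Let $Q$ be an intermediate subfactor, and $Y\subseteq L^2(M)$ a nonzero closed $N$-$Q$-bimodule with $\dim(Y_Q)\le1$. Then $Y=wL^2(Q)$ for a unitary $w\in M$. In particular $\dim(Y_Q)=1$, and $\{x\in M : xY\subseteq Y\}=wQw^*$.
\end{lemma}
\begin{proof}
The projection $y$ onto $Y$ commutes with $N$ and lies in the ${\rm II}_1$ factor $\langle M,e_Q\rangle$, where its trace is at most that of $e_Q$. So $y=vv^*$ for a partial isometry $v$ of this factor with $v=ve_Q$. By \cite[Lemma 1.2]{pp}, $v=xe_Q$ for some $x\in M$. Then
$$xx^*=|M:Q|\,E_M(y)\in N'\cap M=\mathbb C,$$
so $x=\alpha w$ with $\alpha>0$ and $w$ unitary. As $v^*v=\alpha^2e_Q$ is a projection, $\alpha=1$ and $y=we_Qw^*$.
\end{proof}

Popa \cite{po1} determined the scalars which are expectations of projections, at index less than $4$. We need the following consequence, and we include the short argument.

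\begin{lemma} \label{popa}
Let $(A\subseteq B)$ be a ${\rm II}_1$ subfactor of index $\lambda\ge2$, and $f\in B$ a projection with $E_A(f)=\alpha1$. If $\alpha<1/2$, then $1-\alpha\ge\lambda^{-1/2}$.
\end{lemma}
\begin{proof}
This is clear if $\lambda\ge4$. Otherwise $\lambda=4\cos^2\theta$, with $\theta=\pi/h$ and $h\ge4$ an integer \cite{jo2}. Let $\Lambda\subseteq[0,1]$ be the set of all scalars which are the expectation of a projection, for some subfactor of index $\lambda$. It is stable under $\beta\mapsto1-\beta$.

Suppose that $E_C(p)=\beta1\neq0$, for a subfactor $(C\subseteq D)$ of index $\lambda$ and a projection $p\in D$. In the basic construction $D_1$, the element $\beta^{-1}pe_Cp$ is a projection whose expectation onto $D$ is $(\lambda\beta)^{-1}p$. The subfactor $(pDp\subseteq pD_1p)$ has index $\lambda$, so $(\lambda\beta)^{-1}\in\Lambda$, and hence $1-(\lambda\beta)^{-1}\in\Lambda$.

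Consider the increasing bijection $a:[0,\pi-2\theta]\to[0,1]$ given by
$$a(x)=\frac{\sin x}{2\cos\theta\,\sin(x+\theta)}, \qquad\text{for which}\qquad 1-\frac1{\lambda a(x)}=\frac{\sin(x-\theta)}{2\cos\theta\,\sin x}.$$
If $a(x)\in\Lambda$ and $x>0$, the last quantity is nonnegative, so $x\ge\theta$ and $a(x-\theta)\in\Lambda$. By iteration, $\alpha=a(k\theta)$ for an integer $k$. Since $\alpha<1/2=a(\pi/2-\theta)$, we have $2k<h-2$, so $2k\le h-3$. Therefore
\[\alpha\le a\Bigl(\frac{\pi-3\theta}2\Bigr)=\frac{\cos(3\theta/2)}{2\cos\theta\,\cos(\theta/2)}=1-\frac1{2\cos\theta}. \qedhere\]
\end{proof}

\begin{proposition} \label{gap}
Let $c\not\le b$ be biprojections, $\kappa=\kappa(c,b)$ and $\lambda=|c:c\wedge b|$. Then $2\le\kappa\le\lambda$. If $\kappa\ne2$, then $1-\kappa^{-1}\ge\lambda^{-1/2}$.
\end{proposition}
\begin{proof}
Keep the notation of Lemma \ref{landau}, and let $L=P\cap Q$. Since $P\not\subseteq Q$, the $L$-$Q$-bimodule $Y=Z\ominus L^2(Q)$ is nonzero. By Lemmas \ref{landau} and \ref{dimone}, $\kappa=1+\dim(Y_Q)\ge2$. The upper bound is \eqref{upper}.

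The ${\rm II}_1$ subfactor $(zP'z\subseteq zL'z)$ has index $\lambda$ and unit $z$. By Lemma \ref{landau}, the projection $b\in zL'z$ has scalar expectation $\kappa^{-1}$. The last assertion follows from Lemma \ref{popa}.
\end{proof}

\section{The quantitative Ore theorem on subfactor planar algebras}

We first carry out the sieve of Proposition \ref{groups} in $\cP_{2,+}$. We then show that the exceptional value $\kappa=2$ occurs at most once.

\begin{notations} \label{nota}
Let $b_1,\dots,b_n$ be the coatoms of $[e_1,\id]$, in any order. Starting from $c_0=q_0=\id$, define
$$c_k=c_{k-1}\wedge b_k,\qquad q_k=q_{k-1}-q_{k-1}\wedge b_k,$$
$$\kappa_k=\kappa(c_{k-1},b_k),\qquad\lambda_k=|c_{k-1}:c_k|.$$
Let $t=c_n$, so that $\delta^2=|t|\,\lambda_1\cdots\lambda_n$.
\end{notations}

\begin{proposition} \label{sieve}
The projection $q_n$ is fully generating, and
$$|q_n|\ge\delta^2\prod_{k=1}^n(1-\kappa_k^{-1}).$$
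\end{proposition}
\begin{proof}
By construction $q_k\wedge b_k=0$ and $q_n\le q_k$, which gives the first assertion. Write $c_k=e_{P_k}$. Since $b_k\in P_k'$ and $P_{k-1}'\subseteq P_k'$, induction gives $q_k\in P_k'$. So by Lemma \ref{landau},
$$\tr(q_{k-1}\wedge b_k)\le\tr(q_{k-1}b_k)=\tr\bigl(q_{k-1}E_{P_{k-1}'}(b_k)\bigr)\le\kappa_k^{-1}\tr(q_{k-1}).$$
Thus $\tr(q_k)\ge(1-\kappa_k^{-1})\tr(q_{k-1})$.
\end{proof}

\begin{lemma} \label{kappatwo}
Assume that the coatoms are independent. If $\kappa_k=2$, then $|\id:b_k|=2$.
\end{lemma}
\begin{proof}
Write $c_{k-1}=e_P$ and $b_k=e_Q$, so that $P\not\subseteq Q$. Take $L$, $Z$ and $Y$ as in the proof of Proposition \ref{gap}. Then $\dim(Y_Q)=1$. By Lemma \ref{dimone}, the algebra $\tilde Q=\{x\in M: xY\subseteq Y\}$ is unitarily conjugate to $Q$ in $M$, so it is a maximal subfactor. It contains $L$, so by independence either $\tilde Q\supseteq P$ or $\tilde Q=Q$.

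In the first case $P$ preserves $Z\ominus Y=L^2(Q)$, which contradicts $P\not\subseteq Q$. Hence $\tilde Q=Q$, and $Z=L^2(Q)\oplus Y$ is stable under left multiplication by $Q$ as well as by $P$. These two algebras generate $M$, so $Z=L^2(M)$ and $|M:Q|=\dim(Z_Q)=2$.
\end{proof}

\begin{lemma} \label{onetwo}
If the coatoms are independent, then at most one coatom $b$ satisfies $|\id:b|=2$.
\end{lemma}
\begin{proof}
Suppose that $Q_1\ne Q_2$ are intermediate subfactors of index $2$ in $M$. By Goldman's theorem \cite{go}, $\alpha_i=2E_{Q_i}-\id_M$ is an automorphism of $M$ of order $2$, with fixed algebra $Q_i$. The maximal subfactor $\alpha_1(Q_2)$ contains $Q_1\cap Q_2$ and differs from $Q_1$, so it equals $Q_2$ by independence. Hence $\alpha_1$ and $\alpha_2$ commute. Their product has order $2$ and fixes $N$ pointwise, so it is outer by irreducibility. Its fixed algebra is a third subfactor of index $2$ containing $Q_1\cap Q_2$, which contradicts independence.
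\end{proof}

\begin{theorem} \label{main}
Assume that the coatoms of $[e_1,\id]$ are independent. Then $\psi(\cP)\ge|q_n|\ge\delta^2/2^n$, and
$$|q_n|\ \ge\ |t|^{1/2}\frac{\delta}{\sqrt2}\ \ge\ \frac\delta{\sqrt2}\ \ge\ \gamma^{n-1}.$$
If no coatom has index $2$, then $|q_n|\ge\delta$.
\end{theorem}
\begin{proof}
By independence $c_{k-1}\not\le b_k$, so $2\le\kappa_k\le\lambda_k$ by Proposition \ref{gap}. Proposition \ref{sieve} then gives $|q_n|\ge\delta^2/2^n$, and also
$$|q_n|\ge|t|\prod_{k=1}^nf_k,\qquad\text{where } f_k=\lambda_k(1-\kappa_k^{-1}).$$
If $\kappa_k>2$, then $f_k\ge\sqrt{\lambda_k}$ by Proposition \ref{gap}. If $\kappa_k=2$, then $f_k=\lambda_k/2\ge\sqrt{\lambda_k/2}$. By Lemmas \ref{kappatwo} and \ref{onetwo}, the second case occurs for at most one $k$, and only if some coatom has index $2$. Since $\delta^2=|t|\,\lambda_1\cdots\lambda_n$ and $|t|\ge1$, the bounds on $|q_n|$ follow.

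Finally, $\lambda_k>2$ for all but at most one $k$, and an index greater than $2$ is at least $\gamma^2$ \cite{jo2}. So $\delta^2\ge2\gamma^{2(n-1)}$.
\end{proof}

We turn to the case of equality. Recall that a subfactor of index $2$ or $\gamma^2$ has a Temperley--Lieb--Jones planar algebra. For any proper subfactor $(A\subseteq B)$ with such a planar algebra, $X=\ker E_A$ is an irreducible nontrivial $A$-$A$-bimodule. The products $XX$ span $A$ if the index is $2$, and they span $B$ otherwise.

\begin{proposition} \label{model}
The planar algebra $\TLJ(\sqrt2)\otimes\TLJ(\gamma)^{\otimes(n-1)}$ has a Boolean biprojection lattice of rank $n$, and satisfies $\psi=\delta/\sqrt2=\gamma^{n-1}$.
\end{proposition}
\begin{proof}
Realize it by a tensor product of subfactors $(A_i\subseteq B_i)$, the first one of index $2$. For $I\subseteq\{1,\dots,n\}$, let $B_I$ (resp.\ $X_I$) be the tensor product with $B_i$ (resp.\ $X_i$) at the places $i\in I$, and $A_i$ elsewhere. The bimodules $X_I$ are irreducible and pairwise inequivalent, so every intermediate subfactor $K$ is a sum of some of them.

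If $K\supseteq X_I$, then $K$ contains the span $B_{I\setminus\{1\}}$ of $X_IX_I$. Multiplying by $X_I$ once more shows that $K\supseteq X_{I\cap\{1\}}$, so $K\supseteq B_I$. Hence the intermediate subfactors are the $B_I$, and only $X_{\{1,\dots,n\}}$ generates the whole factor. Its dimension is $(\gamma^2-1)^{n-1}=\gamma^{n-1}$.
\end{proof}

\begin{proposition} \label{equality}
If the $n$ coatoms of $[e_1,\id]$ are independent and $\psi(\cP)=\delta/\sqrt2$, then $\cP\simeq\TLJ(\sqrt2)\otimes\TLJ(\gamma)^{\otimes(n-1)}$.
\end{proposition}
\begin{proof}
We first find the indices. For every ordering of the coatoms, the estimates leading to $|q_n|\ge\delta/\sqrt2$ must be equalities. So $t=e_1$, there is exactly one $k$ with $\kappa_k=\lambda_k=2$, and $1-\kappa_k^{-1}=\lambda_k^{-1/2}$ for the other $k$.

Any coatom $b$ can be put first, and then $\kappa_1=\lambda_1=|\id:b|$. Hence one coatom has index $2$ and the others have index $\gamma^2<3$. Now apply Lemma \ref{landau} to $c_{k-1}$ and $b_k=e_Q$. The orthogonal complement of $Z$ has $Q$-dimension $|\id:b_k|-\kappa_k<1$, so it vanishes by Lemma \ref{dimone}. It follows that
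$$\kappa_k=|\id:b_k|=\lambda_k$$
for every $k$ and every ordering. By \eqref{upper} with $k=2$, the coatoms commute pairwise.

Let $K_I$ be the subfactor with biprojection $\bigwedge_{j\notin I}b_j$, and put $K_i=K_{\{i\}}$. Then $|K_I:N|=\prod_{i\in I}|\id:b_i|$. For disjoint $I$ and $J$, the factors $K_I$ and $K_J$ form a commuting square over $N$. So the multiplication $K_I\otimes_NK_J\to K_{I\cup J}$ is an isometry of $N$-$N$-bimodules, and it is unitary by comparison of dimensions. For $i\neq j$, there is thus a unique unitary
$$\sigma_{ij}:K_i\otimes_NK_j\to K_j\otimes_NK_i$$
which preserves the product in $M$. These unitaries satisfy $\sigma_{ji}\sigma_{ij}=1$ and the braid relation for three distinct indices, and they intertwine the multiplications and units of $K_i$ and $K_j$. Indeed, the two sides of each of these identities agree after composition with the multiplication into $M$, which is injective on their common target. By unitarity, the $\sigma_{ij}$ also intertwine the adjoints of the multiplications and units.

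Let $\mathcal C_i$ be the tensor category of $N$-$N$-bimodules generated by $K_i$. Its simple objects are $N$ and $K_i\ominus N$. As $\cP(N\subseteq K_i)$ is Temperley--Lieb--Jones, the morphisms between tensor powers of $K_i$ are generated by the multiplication, the unit and their adjoints. So the shuffles built from the $\sigma_{ij}$ are natural and coherent. They make
$$x_1\boxtimes\dots\boxtimes x_n\mapsto x_1\otimes_N\dots\otimes_Nx_n$$
a unitary tensor functor on $\mathcal C_1\boxtimes\dots\boxtimes\mathcal C_n$, which takes the algebra $K_1\boxtimes\dots\boxtimes K_n$ to $M$. Every nontrivial simple object is sent to a sub-bimodule of $M\ominus N$, which has no trivial summand. By Frobenius reciprocity, the functor is fully faithful. The standard invariant is determined by the algebra $M$ inside the unitary tensor category that it generates (see \cite{mu}), so $\cP\simeq\bigotimes_i\cP(N\subseteq K_i)$.
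\end{proof}

\noindent Theorem \ref{mainintro} follows from Lemma \ref{indep}, Theorem \ref{main} and Propositions \ref{model} and \ref{equality}.

\begin{remark}
The optimal lower bound for the proportion $\psi(\cP)/\delta^2$ lies between $2^{-n}$ and the value $\gamma^{1-n}/2$ of Proposition \ref{model}. The latter is a valid bound when the coatoms commute, because then $\kappa_k=\lambda_k\ge\gamma^2$ for all but at most one $k$. We do not know whether it is valid in general.
\end{remark}

\section{Applications to finite group theory} \label{appli}

Let $H<G$ be finite groups, with $G$ acting outerly on the hyperfinite ${\rm II}_1$ factor $R$.

\begin{corollary}
If $[H,G]$ has $n$ coatoms and they are independent, then at least $\max(2^{n-1},\sqrt{|G:H|/2})$ cosets $Hg$ generate $G$.
\end{corollary}
\begin{proof}
For $(R\rtimes H\subseteq R\rtimes G)$, a $2$-box projection $q$ is a union of double cosets of $H$, and $|q|$ is the number of cosets $Hg$ in it. The biprojections are the subgroups in $[H,G]$. So $\psi$ counts the generating cosets, and Theorem \ref{main} gives the second bound. Here the $\kappa_k=\lambda_k\ge2$ are integers, at most one of which is $2$, so $\psi\ge\prod_k(\lambda_k-1)\ge2^{n-1}$.
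\end{proof}

For a representation $V$ of $G$, let $V^H$ be the space of $H$-fixed vectors, and $G_{(V^H)}$ the subgroup fixing $V^H$ pointwise.

\begin{corollary} \label{dual}
The inequalities of Theorem \ref{dualintro} hold whenever the atoms $K_1,\dots,K_n$ of $[H,G]$ are independent.
\end{corollary}
\begin{proof}
Let $p_K=|K|^{-1}\sum_{g\in K}g\in\mathbb CG$. The $2$-box space of $(R^G\subseteq R^H)$ is
$$p_H\,\mathbb CG\,p_H\simeq\bigoplus_V\mathrm{End}(V^H),$$
and its biprojections are the $p_K$ with $K\in[H,G]$, in reverse order. Moreover $\delta^2\tr(x)=\sum_V\dim V\cdot\Tr_{V^H}(x)$, which is $|G|$ times the coefficient of the identity in $x$. Hence $\kappa(p_K,p_{K'})=|K':K\cap K'|$.

Take $b_k=p_{K_k}$. By independence, the atom $K_k$ meets $\langle H,K_1,\dots,K_{k-1}\rangle$ in $H$, so $\kappa_k=|K_k:H|$. If $q_n$ is nonzero on $V^H$, then no $K_i$ fixes $V^H$ pointwise, so $G_{(V^H)}=H$. The sum in Theorem \ref{dualintro} is therefore at least $|q_n|$, and Proposition \ref{sieve} gives the first inequality. For the second, note that $|G:H|\ge\prod_k\kappa_k$ by \eqref{upper}, and that at most one of the integers $\kappa_k\ge2$ equals $2$.
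\end{proof}

\noindent Theorem \ref{dualintro} follows by the dual of Lemma \ref{indep}. Both of its inequalities are equalities for the interval $[S_1\times S_2^{n-1},S_2\times S_3^{n-1}]$ considered in \cite{bp,lmps}.

\section{The Euler totient and Brown's problem}

The question of \cite{p3} on the golden ratio has a positive answer in the commuting case.

\begin{corollary} \label{commuting}
If the $n$ coatoms of $[e_1,\id]$ are independent and commute pairwise, then $\varphi(\cP)\ge\delta/\sqrt2\ge\gamma^{n-1}$.
\end{corollary}
\begin{proof}
Here $q_n=\prod_k(\id-b_k)$, so $\varphi(\cP)=|q_n|$ by the dual of \eqref{crosscut}. Apply Theorem \ref{main}.
\end{proof}

The next two results prove Theorem \ref{counterintro}. The description of the $2$-box space in the proof of Corollary \ref{dual} gives
$$\varphi(\cP(R^G\subseteq R^H))=\sum_{K\in[H,G]}\mu(H,K)\,|G:K|,$$
which is the \emph{dual Euler totient} $\hat\varphi(H,G)$ of \cite{bp}.

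\begin{theorem} \label{negative}
There is a Boolean interval of finite groups $[H,G]$ with $\hat\varphi(H,G)<0$.
\end{theorem}
\begin{proof}
Let $T$ be the alternating group of order $60$, and let $W=S_3^n$ act coordinatewise on $\Omega=\{1,2,3\}^n$. Put $G=T^\Omega\rtimes W$ and $H=D\times W$, where $D$ is the group of constant functions $\Omega\to T$.

The members of $[H,G]$ are the groups $U\rtimes W$, with $U$ a $W$-invariant subgroup between $D$ and $T^\Omega$. By Scott's lemma \cite[p.~328]{sc}, a subdirect subgroup of a power of a nonabelian simple group is a direct product of full diagonal subgroups. As $U\supseteq D$, these diagonals are untwisted. So $U$ consists of the functions constant on the blocks of a partition of $\Omega$, and $U$ is $W$-invariant exactly when this partition is.

The $W$-invariant partitions correspond to the subgroups between $S_2^n$ and $S_3^n$, that is, to the $S_2^n$-submodules of $(\mathbb Z/3)^n$. This module is a sum of $n$ inequivalent simple modules, so it has exactly $2^n$ submodules. Hence $[H,G]$ is Boolean, and consists of the groups $K_J=U_J\rtimes W$, where $U_J$ is the group of functions depending only on the coordinates in $J\subseteq\{1,\dots,n\}$. Since $|K_J:H|=60^{3^{|J|}-1}$,
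$$\frac{\hat\varphi(H,G)}{|G:H|}=\sum_{k=0}^n(-1)^ka_k,\qquad\text{where } a_k=\binom nk60^{1-3^k}.$$
Take $n=3601$. For $k\ge1$ we have $a_{k+1}/a_k\le n\cdot60^{-6}<1$. As $\binom n2<60^4$, the sum is at most
\[a_0-a_1+a_2<-60^{-2}+60^{-4}<0. \qedhere\]
\end{proof}

To obtain an exact zero, we use a family with a fixed lattice and a continuous index. For every real $s>4$, there is a ${\rm II}_1$ subfactor $(A\subseteq B)$ with planar algebra $\TLJ(\sqrt s)$ \cite{po2}. Let a finite group $G$ act faithfully on a finite set $\Omega$, and hence on $B^{\otimes\Omega}$ by permuting the factors. For $S\subseteq\Omega$, define $B_S$ and $X_S$ inside $B^{\otimes\Omega}$ as in Proposition \ref{model}. The following is a special case of a result of Hu, Ma and Shi \cite[Theorems 1.2 and 1.3]{hms}, and it has a short direct proof.

\begin{lemma} \label{wreath}
The subfactor $(A^{\otimes\Omega}\subseteq B^{\otimes\Omega}\rtimes G)$ is irreducible. Its intermediate subfactors are the $B_S\rtimes H$, with $H$ a subgroup of $G$ and $S\subseteq\Omega$ invariant under $H$.
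\end{lemma}
\begin{proof}
Let $u_g$ be the unitaries of the crossed product. As an $A^{\otimes\Omega}$-bimodule, the crossed product is the sum of the irreducible bimodules $X_Su_g$. Restrict $X_Su_g$ to the $i$-th copy of $A$ on the left and the $j$-th copy on the right. If $i\ne gj$, the result embeds in a multiple of the coarse bimodule, so it has no irreducible summand. If $i=gj$, it is a multiple of $X$ or of $A$, according as $i\in S$ or not. So the $X_Su_g$ are pairwise inequivalent. This proves irreducibility, and shows that any intermediate subfactor $K$ is a sum of some of them.

If $K\supseteq X_Su_g$, then $K$ contains the span $B_S$ of $X_SX_S^*$. It then contains the span of $X_SX_Su_g$, and hence $u_g$. So $K=B_{S'}\rtimes H$, where $S'$ is the union of the sets $S$ which occur and $H=\{g:u_g\in K\}$.
\end{proof}

\begin{theorem} \label{zero}
Let $G=\mathbb Z/30$ act freely on a set $\Omega$ of cardinality $m=3\cdot10^{11}$. For some $s>100$, the planar algebra $\cP$ of the dual of $(A^{\otimes\Omega}\subseteq B^{\otimes\Omega}\rtimes G)$ satisfies $\chi(\cP)=0$.
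\end{theorem}
\begin{proof}
Write $N=A^{\otimes\Omega}$. Duality reverses the lattice and preserves the index of each interval, so
$$-\chi(\cP)=\sum_K\mu(N,K)\,|K:N|,$$
where $K$ runs over the lattice of Lemma \ref{wreath}. The atoms of this lattice are given by the points of $\Omega$ and by the subgroups of order $2$, $3$ and $5$. A set of atoms thus amounts to an arbitrary subset $S\subseteq\Omega$ together with a subgroup $H$, of order $d\mid30$. Its join is $B_{HS}\rtimes H$, of index $d\,s^{|HS|}$ over $N$. Its sign in \eqref{crosscut} is $(-1)^{|S|}\mu(d)$, with $\mu(d)$ the arithmetic M\"obius function.

For fixed $H$, the sum of $(-1)^{|S|}s^{|HS|}$ over $S$ factors over the $m/d$ orbits of $H$, and each orbit contributes $1-s^d$. Since $m/d$ is even, we get $-\chi(\cP)=s^mF(s)$, where
$$F(s)=\sum_{d\mid30}\mu(d)\,d\,x_d,\qquad x_d=(1-s^{-d})^{m/d}\in(0,1).$$
As $s\to\infty$, $F(s)$ tends to $(1-2)(1-3)(1-5)=-8$.

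Now take $s=100$. For $d\in\{2,3,5\}$, we have $x_d\le\exp(-ms^{-d}/d)\le e^{-6}$. For $d\in\{6,10,15\}$, Bernoulli's inequality gives $d\,x_d\ge d-ms^{-d}\ge d-0.3$. Hence
$$F(100)\ge-10e^{-6}+(31-0.9)-30>0.$$
By continuity, $F$ vanishes at some $s>100$.
\end{proof}

\end{document}
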